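\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{K\"ahler-Ricci flow on Fano manifolds \\with a decaying eigenvalue gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda(t)$ be the smallest eigenvalue above $1$ of the weighted
Laplacian along a K\"ahler-Ricci flow on a Fano manifold. We prove
that either the flow converges exponentially, modulo automorphisms,
to a K\"ahler-Ricci soliton, or $\lambda(t)\to1$ and
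$\int_0^t(\lambda-1)\,ds\le\log t+O(1)$. Nothing is assumed about the
Futaki invariant, the K-energy, the symmetry of the initial metric or
the singularities of the limit. An example shows that the bound is
attained.
\end{abstract}

\maketitle

\section{Introduction}

The normalized K\"ahler-Ricci flow on a Fano manifold exists for all
time \cite{Ca}, but it need not converge. If the manifold carries a
K\"ahler-Ricci soliton, the flow converges to it modulo automorphisms
\cite{TiZh2, TZZZ, DeSz, GPS2}. In general the limit is a soliton on
a possibly different and singular variety \cite{ChWa, CSW}. For
K-semistable manifolds with smooth limit, Lam \cite{La} has recently
determined the trajectory up to bounded Mabuchi distance.

Another line of work, begun by Phong and Sturm \cite{PhSt}, reads off
convergence from the spectrum of the evolving metric. Phong, Song,
Sturm and Weinkove \cite{PSSW1, PSSW2} proved convergence when the
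(modified) K-energy is bounded below and the $\bar\partial$ operator
on vector fields has a uniform eigenvalue gap. Munteanu and
Sz\'ekelyhidi \cite{MuSz} allowed the K-energy to decrease
logarithmically. Z.~Zhang \cite{Z1} needed only the vanishing of the
(modified) Futaki invariant and a uniform gap on functions. Under the
same hypothesis on the Futaki invariant, Guo, Phong and Sturm
\cite{GPS1} characterized K\"ahler-Einstein manifolds by uniform gaps.

Each of these criteria combines a gap that is uniform in time with a
second hypothesis, and those for solitons also require an invariant
initial metric. In \cite{Z1} it is asked how far the eigenvalue
condition can be weakened. We show that the additional hypotheses can
all be dropped and that the gap may decay. The critical rate is $1/t$,
with constant exactly $1$.

Let $M$ be a Fano manifold of dimension $n$, and let $g(t)$,
$t\in[0,\infty)$, solve
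\begin{equation}\label{KRF}
\frac{\partial}{\partial t}g_{i\bar j}=-R_{i\bar j}+g_{i\bar j},\qquad g(0)=g_0,
\end{equation}
with $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j\in2\pi c_1(M)$.
Write $d\nu=\omega^n/\int_M\omega^n$. The Ricci potential $u$, the
probability measure $d\rho$ and the average $a$ are defined by
\[
R_{i\bar j}+u_{i\bar j}=g_{i\bar j},\quad d\rho=e^{-u}d\nu,\quad
\int_Md\rho=1,\quad a=\int_Mu\,d\rho .
\]
The operator $L=-\triangle+g^{i\bar j}u_i\partial_{\bar j}$ is
self-adjoint on the complex space $L^2(d\rho)$. By the Poincar\'e
inequality of Futaki \cite{Fu}, its nonzero eigenvalues are at least
$1$, and the eigenvalue $1$ corresponds to holomorphic vector fields.
Let $\lambda(t)$ be the smallest eigenvalue larger than $1$ at time
$t$. Our main result is the following.

\begin{theorem}\label{t1}
Let $g(t)$ be any solution of {\rm(\ref{KRF})} on a Fano manifold $M$.
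\begin{itemize}
\item[(1)] If $M$ admits a K\"ahler-Ricci soliton, then $\lambda(t)$
has a limit larger than $1$. There are $\sigma_t\in\Aut(M)$ such that
$\sigma_t^*g(t)$ converges exponentially fast in $C^\infty$ to a
soliton. If the soliton is Einstein, one may take $\sigma_t={\rm id}$.
\item[(2)] If $M$ admits no K\"ahler-Ricci soliton, then
$\lambda(t)\to1$. There is a constant $C$, depending only on $g_0$,
such that for all $t\ge0$
\begin{gather}
\lambda(t)-1\le C\exp\Big(-\int_0^t(\lambda(s)-1)\,ds\Big),\label{main1}\\
\int_0^t(\lambda(s)-1)\,ds\le\log(1+Ct).\label{main2}
\end{gather}
\end{itemize}
\end{theorem}

The new part is (2). Part (1) is known from the works quoted above,
and our estimates give it a short proof. Let $\mu(t)$ be the smallest
positive eigenvalue of $\bar\partial^*\bar\partial$ on $T^{1,0}$
vector fields.

\begin{corollary}\label{c1}
Each of the following conditions is sufficient and necessary for
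$g(t)$ to converge exponentially, modulo automorphisms, to a
K\"ahler-Ricci soliton:
\begin{itemize}
\item[(a)] $\limsup_{t\to\infty}\lambda(t)>1$;
\item[(b)] $\liminf_{t\to\infty}t(\lambda(t)-1)>1$;
\item[(c)] $\limsup_{t\to\infty}\big(\int_0^t(\lambda-1)\,ds-\log t\big)=\infty$;
\item[(d)] $\limsup_{t\to\infty}\mu(t)>0$;
\item[(e)] $\lim_{t\to\infty}t\mu(t)=\infty$.
\end{itemize}
If the Futaki invariant vanishes, each is equivalent to the
exponential convergence of $g(t)$ to a K\"ahler-Einstein metric.
\end{corollary}

\begin{remark}
Automorphisms do not change $\lambda$ or $\mu$. So any of (a)--(e)
can also replace the uniform gap in the theorems on the modified flow
in \cite{PSSW2, Z1}.
\end{remark}

The same threshold governs the Poincar\'e inequality for the Ricci
potential alone. For a holomorphic vector field $X$, let $\theta_X$
be the function with $\partial_{\bar j}\theta_X=g_{i\bar j}X^i$ and
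$\int_M\theta_Xd\rho=0$. We write $\re X=\frac12(X+\bar X)$.

\begin{theorem}\label{t2}
Let $X$ be a holomorphic vector field, possibly zero, such that
$\im X$ is a Killing field of $g_0$. Put $w=u-a+\theta_X$. Suppose that
\begin{equation}\label{strict}
\int_M|\nabla w|^2d\rho\ge(1+\delta(t))\int_Mw^2d\rho
\end{equation}
for a continuous function $\delta$ with
$\int_0^t\delta\,ds-\log t\to\infty$ as $t\to\infty$. Then the
modified flow $\exp(t\re X)^*g(t)$ converges exponentially fast in
$C^\infty$ to a K\"ahler-Ricci soliton with vector field $X$.
\end{theorem}

For constant $\delta>0$ this is \cite[Theorems 1.1 and 4.1]{Z1}. Both
of our theorems are sharp.

\begin{theorem}\label{t3}
There is a solution of {\rm(\ref{KRF})} on a Fano threefold with no
holomorphic vector fields and no K\"ahler-Ricci soliton such that
\[
\lim_{t\to\infty}t(\lambda(t)-1)=1,\qquad
\int_0^t(\lambda-1)\,ds=\log t+O(1).
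\]
Along this solution, {\rm(\ref{strict})} holds with $X=0$ and
$\int_0^t\delta\,ds=\log t+O(1)$.
\end{theorem}

Thus (\ref{main1}) and (\ref{main2}) are attained up to the value of
$C$, and the constant $1$ in (b) cannot be lowered.

The proofs rest on two estimates that hold for all K\"ahler metrics.
The first says that $\log(1-\lambda^{-1})$ is a Lipschitz function of
the K\"ahler potential in the $C^0$ norm. The second bounds
$\sup a-a$ in terms of the distance from $u-a$ to the functions
$\theta_X$, and it replaces the hypothesis on the Futaki invariant.
We do not use the limit theory of \cite{ChWa, CSW}.

The two estimates are proved in \S2 and \S3. We prove Theorem
\ref{t1} and Corollary \ref{c1} in \S4, Theorem \ref{t2} in \S5, and
Theorem \ref{t3} in \S6. Some further remarks are collected in \S7.

\section{K\"ahler potentials and Poincar\'e inequality}

By a \emph{potential} $\phi$ we mean a smooth Hermitian metric on
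$-K_M$ with positive curvature, regarded as a volume form
$e^{-\phi}$. Locally $g_{i\bar j}=\phi_{i\bar j}$, and the difference
of two potentials is a function. We have
$d\rho=e^{-\phi}/\int_Me^{-\phi}$. Automorphisms act by
$e^{-\sigma^*\phi}=\sigma^*(e^{-\phi})$. The flow (\ref{KRF}) lifts to
a path of potentials $\phi_t$ with $\dot\phi_t=u$.

The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to
$L^2(d\rho)$, and $Q(h)=\langle(L-1)h,h\rangle$. For a $(1,0)$ vector
field $W$ and a $T^{1,0}$-valued $(0,1)$-form $A$, put
\[
\dv W=\partial_iW^i-\phi_iW^i,\qquad
(\dv A)_{\bar j}=\partial_iA^i_{\bar j}-\phi_iA^i_{\bar j}.
\]
Then $\int_M\dv W\,d\rho=0$ and
$\partial_{\bar j}\dv W=(\dv\bar\partial W)_{\bar j}-g_{i\bar j}W^i$.

Take $W=\nabla h=g^{i\bar j}h_{\bar j}\partial_i$ and
$A=\bar\partial W$, where $h$ is a complex-valued function. The tensor
$g_{i\bar k}A^i_{\bar j}$ is symmetric, so
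$A^i_{\bar j}\partial_i\overline{W^j}=|A|^2$. We get
\begin{equation}\label{bochner}
\dv W=-Lh,\quad \dv A=\bar\partial(h-Lh),\quad
\int_M|A|^2d\rho=\langle(L-1)h,Lh\rangle .
\end{equation}
The eigenspace $E$ of $L$ with eigenvalue $1$ consists of the
functions $\theta_X=-\dv X$ with $X$ holomorphic. In particular its
dimension does not depend on $\phi$. Note also that
\begin{equation}\label{auto}
\frac{d}{ds}\Big|_{s=0}\exp(s\re X)^*\phi=\re\theta_X .
\end{equation}
We measure the gap by
\[
\beta(\phi)=1-\lambda(\phi)^{-1}\in(0,1).
\]

\begin{proposition}\label{p21}
Any two potentials $\phi,\phi'$ satisfy
\[
|\log\beta(\phi)-\log\beta(\phi')|\le2\osc(\phi-\phi').
\]
\end{proposition}

\begin{proof}
Let $\varphi=\phi'-\phi$ and consider $\phi+s\varphi$ for
$s\in[0,1]$. The operators $L$ form an analytic family, and the
multiplicities of the eigenvalues $0$ and $1$ are constant. By
analytic perturbation theory \cite[Chapter VII]{Ka}, $\lambda$ is
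continuous and piecewise analytic in $s$. Away from finitely many $s$,
its derivative is that of the Rayleigh quotient at a unit
eigenfunction $h$. With $W$ and $A$ as above, this gives
\[
\frac{d\lambda}{ds}=-\int_M\varphi_{i\bar j}W^i\overline{W^j}d\rho
-\int_M\varphi\big(|W|^2-\lambda|h|^2\big)d\rho .
\]
By (\ref{bochner}), $\dv W=-\lambda h$ and
$\dv A=(1-\lambda)\bar\partial h$. Two integrations by parts give
\begin{align*}
\int_M\varphi_{i\bar j}W^i\overline{W^j}d\rho
&=-\int_M\varphi_iA^i_{\bar j}\overline{W^j}d\rho
+\lambda\int_M\varphi_iW^i\bar h\,d\rho\\
&=\int_M\varphi\big(|A|^2+(1-2\lambda)|W|^2+\lambda^2|h|^2\big)d\rho .
\end{align*}
Therefore
\[
\frac{d\lambda}{ds}=\int_M\varphi\cdot2(\lambda-1)|W|^2d\rho
-\int_M\varphi\big(|A|^2+\lambda(\lambda-1)|h|^2\big)d\rho .
\]
We have $\int_M|W|^2d\rho=\lambda$ and
$\int_M|A|^2d\rho=\lambda(\lambda-1)$. So $\varphi$ is integrated here
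against two positive measures of the same mass $2\lambda(\lambda-1)$,
and $|d\lambda/ds|\le2\lambda(\lambda-1)\osc(\varphi)$. Since
$d\log\beta=d\lambda/(\lambda(\lambda-1))$, the proposition follows.
\end{proof}

\section{K\"ahler-Ricci flow and $H$-functional}

By Jensen's inequality $a\le0$. Let $a_*$ be the supremum of $a$ over
all potentials, and put
\[
H=a_*-a\ge0,\qquad f=u-a .
\]
Up to normalization, $H$ is the functional studied by He \cite{He}.
Along the flow one has, see \cite[\S2]{Z1},
\begin{equation}\label{evol}
\frac{\partial f}{\partial t}=\triangle f+f-Z,\qquad
Z:=\frac{da}{dt}=-\frac{dH}{dt}=Q(f)\ge0 .
\end{equation}

Let $\Lambda(\phi)=-\log\int_Me^{-\phi}$. Its derivative along a path
is $\int_M\dot\phi\,d\rho$. Any two potentials are joined by a weak
geodesic $\psi_s$, $s\in[0,S]$, which is $C^1$ on $M\times[0,S]$
\cite{Ch}. We use the following facts about it.
\begin{itemize}
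\item[(i)] The function $\Lambda(\psi_s)$ is convex \cite{Be2}.
\item[(ii)] The integral $\int_Me^{-\dot\psi_s}d\nu_{\psi_s}$ does not
depend on $s$ \cite[Proposition 2.2]{Be1}.
\item[(iii)] The geodesic minimizes the action
$\int_0^S\int_Me^{-\dot\psi_s}d\nu_{\psi_s}ds$ among piecewise $C^1$
paths with the same endpoints. This is Lempert's principle of least
action \cite[Theorem 1.1]{Le} for the convex function $e^{-x}$.
\end{itemize}
The next lemma combines (iii) with an argument of He \cite{He}.

\begin{lemma}\label{l31}
Let $\phi_s$, $s\in[0,\infty)$, be a smooth path of potentials.
Suppose that $\int_Me^{-\dot\phi_s}d\nu_{\phi_s}=B$ for all $s$ and
that $\Lambda(\phi_s)/s\to\ell$. Then $a_*\le\log B+\ell$.
\end{lemma}

\begin{proof}
Fix a potential $\phi'$, and mark its data by a prime. Go from $\phi'$
to $\phi_0$ along a straight line in unit time, and then follow the
given path to $\phi_S$. The action is $C+SB$, with $C$ independent of
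$S$. Let $\psi_s$, $s\in[0,S+1]$, be the geodesic from $\phi'$ to
$\phi_S$. By (i)--(iii),
\[
\int_Me^{-\dot\psi_0}d\nu'\le\frac{C+SB}{S+1},\qquad
\int_M\dot\psi_0\,d\rho'\le\frac{\Lambda(\phi_S)-\Lambda(\phi')}{S+1}.
\]
Since $d\nu'=e^{u'}d\rho'$, Jensen's inequality gives
\[
a'-\int_M\dot\psi_0\,d\rho'\le\log\int_Me^{-\dot\psi_0}d\nu'.
\]
Letting $S\to\infty$, we get $a'\le\log B+\ell$.
\end{proof}

\begin{proposition}\label{p32}
Along every K\"ahler-Ricci flow, $H(t)\to0$. Moreover, for every
potential and every holomorphic vector field $X$,
\begin{equation}\label{loj}
H\le\log\int_Me^{f+\re\theta_X}d\rho .
\end{equation}
\end{proposition}

\begin{proof}
For the flow itself, Lemma \ref{l31} applies with $B=1$ and
$\ell=\lim a(t)$. This proves the first assertion.

For the second, apply the lemma to $\phi_s=\exp(-s\re X)^*\phi$. Here
$\Lambda$ is constant, so $\ell=0$. By (\ref{auto}),
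\[
B=\int_Me^{\re\theta_X}d\nu=e^a\int_Me^{f+\re\theta_X}d\rho .
\]
Hence $a_*-a$ is at most the right side of (\ref{loj}).
\end{proof}

The first assertion is due to Dervan and Sz\'ekelyhidi \cite{DeSz};
see also Hisamoto \cite{Hi}. When $\im X$ is a Killing field,
(\ref{loj}) is the lower bound of \cite{He}. We shall need it for
arbitrary $X$.

\section{K\"ahler-Ricci flow and eigenvalue gap}

Perelman's estimates \cite{SeTi} give
\begin{equation}\label{Pe}
\|u\|_{C^0}+\|\nabla u\|_{C^0}+\|\triangle u\|_{C^0}\le C
\end{equation}
along the flow, together with volume noncollapsing. The metrics also
satisfy a uniform Sobolev inequality \cite{ZhQ, Ye}, so elliptic and
parabolic Moser iteration hold with uniform constants. (If $n=1$,
apply this to the product with a round sphere.) The constants in these
estimates, and hence in Lemmas \ref{l41}--\ref{l43}, are uniform over
any smoothly precompact family of initial data. The letters $C$ and
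$c$ denote positive constants independent of $t$.

At each time, write $f=f_0+f_+$ with $f_0\in E$ and $f_+\perp E$. Both
parts are complex-valued in general. Put
\[
y=\|f_+\|,\qquad N=\|f_+\|_{C^0},\qquad X(t)=-\nabla f_0 .
\]
Then $X(t)$ is holomorphic and depends smoothly on $t$, and
$f_+=f+\theta_{X(t)}$.

\begin{lemma}\label{l41}
For all $t\ge0$ we have $N(t)\le C$ and $N(t+1)\le Cy(t)$.
\end{lemma}

\begin{proof}
For $\theta\in E$ we have
$\triangle\theta=g^{i\bar j}u_i\theta_{\bar j}-\theta$. By (\ref{Pe}),
$\triangle|\theta|^2\ge-C|\theta|^2$, and Moser iteration gives
$\|\theta\|_{C^0}\le C\|\theta\|$. So the orthogonal projection onto
$E$ is uniformly bounded on $C^0$, and $N\le C$.

Now fix $t$ and freeze $X=X(t)$. Since $\theta_X=-\dv X$,
\begin{equation}\label{theta}
\partial_s\theta_X=X(u)=\triangle\theta_X+\theta_X .
\end{equation}
Let $v$ solve $\partial_sv=\triangle v+v$ on $[t,t+1]$ with
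$v(t)=f_+(t)$. Parabolic Moser iteration gives
$\|v(t+1)\|_{C^0}\le Cy(t)$. By (\ref{evol}) and (\ref{theta}),
$f+\theta_X$ differs from $v$ by a function of time. It has mean zero,
so its $C^0$ norm at time $t+1$ is at most $Cy(t)$. Its component
orthogonal to $E$ is $f_+(t+1)$, and the lemma follows.
\end{proof}

Define $\sigma_t\in\Aut(M)$ by $\dot\sigma_t=\re X(t)\circ\sigma_t$ and
$\sigma_0={\rm id}$. By (\ref{auto}),
\begin{equation}\label{speed}
\frac{\partial}{\partial t}\sigma_t^*\phi_t=a(t)+\sigma_t^*(\re f_+).
\end{equation}
Since $\beta$ is invariant under automorphisms, Proposition \ref{p21}
gives the following.

\begin{lemma}\label{l42}
For $t\le t'$ we have
$|\log\beta(t')-\log\beta(t)|\le4\int_t^{t'}N\,ds$. In particular,
$\beta(t)$ and $\beta(t+1)$ are uniformly comparable.
\end{lemma}

The main step is to show that $\beta$ has small total variation once
$H$ is small.

\begin{lemma}\label{l43}
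The limit $\beta_\infty=\lim_{t\to\infty}\beta(t)$ exists. For all
$t\ge0$,
\begin{gather}
H\le\tfrac12e^Ny^2,\qquad \frac{dH}{dt}\le-(\lambda-1)y^2,\label{e41}\\
\int_t^\infty\beta y\,ds+\int_{t+1}^\infty\beta N\,ds\le C\sqrt{H(t)},\label{e42}\\
|\beta(t+1)-\beta_\infty|\le C\sqrt{H(t)}.\label{e43}
\end{gather}
\end{lemma}

\begin{proof}
The function $p=\re f_+$ has mean zero, and
$e^p\le1+p+\frac12e^Np^2$. So (\ref{loj}) with $X=X(t)$ gives the
first inequality in (\ref{e41}). The second follows from
$Z=Q(f_+)\ge(\lambda-1)y^2$.

Since $N\le C$ and $\beta\le\lambda-1$, wherever $H>0$ we have
\[
-\frac{d}{dt}\sqrt H\ge\frac{\beta y^2}{2\sqrt H}\ge c\beta y .
\]
If $H$ vanishes at some time, then $y=0$ from that time on.
Integration bounds the first term in (\ref{e42}). The second term is
bounded by a multiple of the first, because
$\beta(s+1)N(s+1)\le C\beta(s)y(s)$ by Lemmas \ref{l41} and \ref{l42}.

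Finally, Lemma \ref{l42} gives $|d\beta/dt|\le4\beta N$ almost
everywhere. So (\ref{e42}) implies the existence of $\beta_\infty$ and
(\ref{e43}).
\end{proof}

We also need a regularity statement; compare \cite{GPS2}.

\begin{lemma}\label{l44}
Let $\tau_t\in\Aut(M)$ and $c_t\in\mathbb R$, and suppose that
$\tau_t^*\phi_t-c_t$ converges exponentially fast in $C^0$. Then
$\tau_t^*g(t)$ converges exponentially fast in $C^\infty$ to a
K\"ahler metric.
\end{lemma}

\begin{proof}
Fix $t$. After adding a function of $s$, the difference
$\varphi(s)=\tau_t^*\phi_{t+s}-\phi_0$ solves
\[
\frac{\partial\varphi}{\partial s}
=\log\frac{(\omega_0+\sqrt{-1}\partial\bar\partial\varphi)^n}{\omega_0^n}
+\varphi+u(0),
\]
with $\varphi(0)$ bounded independently of $t$. By (\ref{Pe}),
$\dot\varphi(0)$ is bounded too. According to
\cite[Proposition 2.1]{SzTo}, these two bounds control every $C^k$
norm of $\varphi(s_0)$ at a fixed time $s_0>0$. So the metrics
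$\tau_t^*g(t+s_0)$ are bounded in $C^\infty$.

Let $\tau=\tau_t^{-1}\tau_{t+s_0}$. It carries
$\tau_t^*\phi_{t+s_0}$ to $\tau_{t+s_0}^*\phi_{t+s_0}$, and both have
bounded oscillation relative to $\phi_0$. Since $\tau$ preserves
$\Lambda$, we get $|\tau^*\phi_0-\phi_0|\le C$. Thus $\tau^{\pm1}$ act
with bounded norm on $H^0(M,-mK_M)$ for a fixed large $m$, and $\tau$
stays in a compact subset of $\Aut(M)$.

It follows that $\tau_t^*g(t)$ is bounded in $C^\infty$. Its volume
form is bounded below by (\ref{Pe}). Interpolation finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We treat the cases $\beta_\infty>0$ and $\beta_\infty=0$, and then
show that the first occurs whenever $M$ admits a soliton.

Suppose $\beta_\infty>0$. Then $\beta\ge c$, and (\ref{e41}) shows that
$H$ decays exponentially. By (\ref{e42}), so does
$\int_t^\infty N\,ds$. By (\ref{speed}) and Lemma \ref{l44},
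$\sigma_t^*g(t)$ converges exponentially in $C^\infty$, and
$\lambda(t)$ converges to the corresponding eigenvalue of the limit.
The limit has $f_+=0$, so $\nabla u$ is holomorphic and the limit is a
soliton. If it is Einstein, then $\sigma_t^*X(t)$ decays
exponentially. In that case $\sigma_t$ converges exponentially, and so
does $g(t)$.

Suppose $\beta_\infty=0$. Then $\lambda\to1$, so
$\lambda-1\le C\beta$. By Lemma \ref{l42} and (\ref{e43}),
\begin{equation}\label{e44}
\beta(t)\le C\sqrt{H(t)}\qquad\text{for all }t\ge0 .
\end{equation}
In particular $H>0$. By (\ref{e41}),
\[
\frac{d}{dt}\log\sqrt H\le-(\lambda-1)e^{-N}\le-(\lambda-1)+C\beta N .
\]
The last term is integrable by (\ref{e42}). With
$\Gamma(t)=\int_0^t(\lambda-1)\,ds$ we obtain
$\sqrt H\le Ce^{-\Gamma}$. Together with (\ref{e44}) this gives
$\Gamma'\le Ce^{-\Gamma}$, which is (\ref{main1}). Integrating
$(e^\Gamma)'\le C$ gives (\ref{main2}).

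It remains to show that $\beta_\infty>0$ if $M$ carries a soliton
$g_*$. As in \cite{TZZZ}, we vary the initial metric. Consider the
flows starting from $(1-r)g_*+rg_0$ for $r\in[0,1]$, and mark their
data by a superscript $r$. The functions $H^r(t)$ are continuous in
$r$ and decrease to $0$ by Proposition \ref{p32}. By Dini's theorem
they do so uniformly in $r$. Then (\ref{e43}) shows that
$\beta^r_\infty$ is continuous in $r$.

If $\beta^r_\infty>0$, the flow converges to a soliton modulo
automorphisms. Solitons are unique up to automorphism \cite{TiZh1}, so
$\beta^r_\infty=\beta(g_*)$. Thus $\beta^r_\infty$ takes only the
values $0$ and $\beta(g_*)$. It takes the second value at $r=0$, and
hence also at $r=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
In case (1) of Theorem \ref{t1}, both $\lambda-1$ and $\mu$ have
positive limits, so (a)--(e) hold. In case (2), conditions (a)--(c)
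fail. So do (d) and (e), because $\mu\le e^{\osc(u)}(\lambda-1)$ by
\cite[proof of Theorem 1.6]{Z1}. Finally, a soliton with vanishing
Futaki invariant is Einstein.
\end{proof}

\section{Modified K\"ahler-Ricci flow and Ricci potential}

Let $X$ and $w=f+\theta_X$ be as in Theorem \ref{t2}. The flow
preserves invariance under $\im X$, so $w$ is real. By \cite{PSSW2},
$w$ and $\nabla w$ are uniformly bounded. Put $K=\|w\|_{C^0}$. We have
$|w|\ge K/2$ on a ball of radius $cK$, so noncollapsing gives
\begin{equation}\label{e51}
K\le C\|w\|^{\frac1{n+1}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
If $w$ vanishes identically at some time, the modified flow is
stationary from then on. So assume that this never happens. Since
$Q(w)=Q(f)=Z$, we may increase $\delta$ and suppose that
$Z=\delta\|w\|^2$. Put
\[
H_X=\log\int_Me^wd\rho=\log\int_Me^{\theta_X}d\nu-a .
\]
The last integral is constant in time, since its derivative is
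$\int_Me^{\theta_X}(X(u)+\triangle u)d\nu=0$. As $w$ is bounded and has
mean zero, we get
\[
\frac{dH_X}{dt}=-Z,\qquad c\|w\|^2\le H_X\le\tfrac12e^K\|w\|^2 .
\]
Using (\ref{e51}),
\[
\frac{d}{dt}\log\sqrt{H_X}\le-\delta+\delta K,\qquad
\delta K\le CZH_X^{-1+\frac1{2n+2}} .
\]
The last expression is a constant multiple of
$-\frac{d}{dt}H_X^{1/(2n+2)}$, so it is integrable. Therefore
\[
y\le\|w\|\le C\exp\Big(-\int_0^t\delta\,ds\Big)=o(1/t).
\]
By Lemmas \ref{l41} and \ref{l42}, $\beta(t)\ge t^{-1/2}$ for large
$t$. This is incompatible with (\ref{main2}). Hence $\beta_\infty>0$,
and $H$ decays exponentially.

The functions $H_X$ and $H$ have the same derivative and both tend to
$0$, so they are equal. By (\ref{e51}), $K$ decays exponentially. For
$\tau_t=\exp(t\re X)$ we have
$\partial_t\tau_t^*\phi_t=a+\tau_t^*w$, so Lemma \ref{l44} applies. The
limit satisfies $w=0$, which is the soliton equation.
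\end{proof}

\section{K\"ahler-Ricci flow with gap $1/t$}

The example is of the kind found by Tian \cite{Ti}. For such
manifolds, Lam \cite{La} showed that the flow escapes to infinity in
the space of potentials at a logarithmic rate. We need finer
information, and we derive it directly.

The Mukai-Umemura threefold has automorphism group
$PSL(2,\mathbb C)$, and its deformation space is the space
$S^8\mathbb C^2$ of binary octics. A small deformation $M_0$ in the
direction of $x_1^4x_2^4$ is K\"ahler-Einstein, with
$\Aut^0(M_0)=\mathbb C^*$; see \cite[\S5.3]{Do1} and \cite{RST}. On a
Fano manifold $H^q(T^{1,0})=0$ for $q\ge2$. So the equivariant index
gives $H^1-H^0=S^8\mathbb C^2-S^2\mathbb C^2$ as representations of
the circle, and $H^1(M_0,T^{1,0})$ contains a line of nonzero weight.

Restrict the equivariant Kuranishi family of $M_0$ to this line. We
get a smooth family $\pi:\mathcal M\to D$ over a disc, with fibres
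$M_z$ and with nonzero Kodaira-Spencer class at $0$. It carries a
holomorphic vector field $v$ such that $\pi_*v=-z\partial_z$ and
$\im v$ generates a circle action.

Extend the K\"ahler-Einstein potential of $M_0$ to a smooth
circle-invariant metric $\Psi$ on $-K_{\mathcal M/D}$. After shrinking
$D$, it is positive on the fibres. Fix $z_0>0$ and put $M=M_{z_0}$.
For $s\ge0$, the map $\exp(s\re v)$ identifies $M$ with the fibre over
$z_0e^{-s/2}$. Let $\psi_s$ be the pull-back of $\Psi$ to $M$. Then
$(M,\psi_s)$ converges smoothly to $M_0$. The velocity $\dot\psi_s$ is
the pull-back of a smooth real function $\theta$ on $\mathcal M$ with
$\bar\partial\theta=\iota_v\partial\bar\partial\Psi$, and
$\theta|_{M_0}$ spans the space $E$ of $M_0$.

\begin{lemma}\label{l61}
The manifold $M$ has no nonzero holomorphic vector field and no
soliton, and $a_*=0$. For large $s$, the eigenvalue $\lambda(\psi_s)$
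is simple, the other nonzero eigenvalues are at least $1+c$, and
\[
\lambda(\psi_s)-1=(c_0+o(1))e^{-s}\qquad\text{with }c_0>0 .
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the lift of $\partial_z$ that is orthogonal to the fibres
with respect to $\partial\bar\partial\Psi$. On $M_z$ we have
$\nabla\theta=v+z\xi$, and hence
$\bar\partial\nabla\theta=z\bar\partial\xi$.

The eigenvalue $1$ of $M_0$ is simple. So for small $z>0$ there is
exactly one eigenvalue $\lambda_z$ near $1$, and it has an
eigenfunction $h_z$ that is smooth in $z$ with $h_0=\theta$. As
$z\to0$, the quotient $(h_z-\theta)/z$ tends smoothly to a function
$h'$, and
\[
z^{-1}\bar\partial\nabla h_z\longrightarrow
\bar\partial\xi|_{M_0}+\bar\partial\nabla h'.
\]
The limit represents the Kodaira-Spencer class, so it is not zero. By
(\ref{bochner}), $(\lambda_z-1)/z^2$ has a positive limit. This proves
the statements on the spectrum and shows that $E=0$ on $M$.

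Since $a(\psi_s)\to0$, we have $a_*=0$ and $H(\psi_s)\to0$. The flows
starting from the $\psi_s$ satisfy Lemmas \ref{l41}--\ref{l43} with
uniform constants. For these flows
$\beta_\infty\le C\beta(\psi_s)+C\sqrt{H(\psi_s)}$, which tends to
$0$. If $M$ carried a soliton $g_*$, then $\beta_\infty$ would equal
$\beta(g_*)$ for every $s$. So there is no soliton.
\end{proof}

We start the flow at $\psi_{s_0}$ with $s_0$ large. Since $E=0$, we
have $f_+=f$. Since $a_*=0$, we have
\begin{equation}\label{e60}
H=\log\int_Me^fd\rho=\tfrac12y^2(1+O(N)).
\end{equation}
Also $H$ and $y^2$ are uniformly comparable. Let $d\rho_s$ be the
measure of $\psi_s$, and put
$\vartheta_s=\dot\psi_s-\int_M\dot\psi_s\,d\rho_s$. Fix
$\alpha\in(0,1)$. H\"older norms are taken with respect to $\psi_s$.

\begin{lemma}\label{l62}
If $s_0$ is large, then for all $t$ we can write
$\phi_t=\psi_{s(t)}+\varphi(t)+{\rm const}$, where $s(t)\to\infty$ and
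$\|\varphi(t)\|_{C^{2,\alpha}}\to0$. Moreover,
\begin{equation}\label{e61}
\dot s\,\Big(\int_M\vartheta_s^2\,d\rho_s+O(\|\varphi\|_{C^0})\Big)
=\int_Mf\vartheta_s\,d\rho_s .
\end{equation}
\end{lemma}

\begin{proof}
We impose the conditions
$\int_M\varphi\,d\rho_s=\int_M\varphi\vartheta_s\,d\rho_s=0$, starting
with $s(0)=s_0$ and $\varphi(0)=0$. Fix a small $\eta$ and a large
$s_1$. As long as $\|\varphi\|_{C^{2,\alpha}}<\eta$ and $s>s_1$, the
implicit function theorem continues $s(t)$ smoothly. Differentiating
$\int_M(\phi_t-\psi_s)\vartheta_s\,d\rho_s=0$ gives (\ref{e61}).

On this time interval, the Ricci potentials are related in $C^\alpha$
by
\[
f-u(\psi_s)=(\triangle_{\psi_s}+1)\varphi
+O(\|\varphi\|_{C^{2,\alpha}}^2)+{\rm const}.
\]
We have $u(\psi_s)=O(e^{-s/2})$, and the kernel of $\triangle+1$ on
$M_0$ is spanned by $\theta$. So the two conditions on $\varphi$ and
the Schauder estimates give
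\[
\|\varphi\|_{C^{2,\alpha}}\le C\big(\|f\|_{C^\alpha}+e^{-s/2}\big).
\]
By (\ref{Pe}), (\ref{e51}) with $X=0$, and interpolation,
$\|f\|_{C^\alpha}\le CH^c$. By Lemma \ref{l61}, Proposition \ref{p21}
and (\ref{e44}), $e^{-s}\le C\beta(t)\le C\sqrt H$. Hence
\[
\|\varphi\|_{C^{2,\alpha}}+e^{-s}\le CH(t)^c\le CH(\psi_{s_0})^c,
\]
with constants independent of $s_0$. For large $s_0$ this strictly
improves the two assumed bounds, so they hold for all time. The lemma
follows because $H(t)\to0$.
\end{proof}

In particular $(M,g(t))$ converges to $M_0$ in $C^0$. So for large
$t$ the eigenvalue $\lambda$ is simple, and the other nonzero
eigenvalues are at least $1+c$. A unit eigenfunction $h$ converges in
$L^2$ to $\theta/\|\theta\|$, up to a phase. Put
\[
\gamma=\lambda-1,\qquad q=(L-1)f,\qquad G=\|q\|^2,\qquad\Theta=G/H .
\]
Write $f=bh+f_1$ with $f_1\perp h$. The gap above $\lambda$ gives
\begin{equation}\label{e62}
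\|f_1\|^2\le CG,\qquad Z=\gamma y^2+O(G),\qquad
Q(q)\ge c(G-\gamma^2y^2).
\end{equation}

\begin{lemma}\label{l63}
We have $\Theta=o(\gamma)$ and $\int_0^\infty\Theta\,dt<\infty$.
\end{lemma}

\begin{proof}
Note that $q=-\triangle u+|\nabla u|^2-f$ is real and has mean zero.
The standard evolution equations for $\triangle u$ and $|\nabla u|^2$
\cite{SeTi}, together with (\ref{evol}), give
\[
\partial_tq=\triangle q+q-|\nabla\nabla u|^2+Z .
\]
Since $\partial_t\,d\rho=-f\,d\rho$, it follows that
\[
G'=-2Q(q)+\int_Mq^3d\rho-2\int_Mq|\nabla\nabla u|^2d\rho .
\]
By (\ref{bochner}), $\int_M|\nabla\nabla u|^2d\rho=G+Z$.

The smoothing lemma \cite[Lemma 1]{PSSW1} bounds
$\|\nabla u\|_{C^0}+\|\triangle u\|_{C^0}$ at time $t$ by a multiple of
$\|u(t-2)\|_{C^0}$, once the latter is small. Together with Lemma
\ref{l41} it gives $\|q(t)\|_{C^0}\le CN(t-2)$. Let
$\kappa(t)=\gamma(t)+N(t-2)$, which tends to $0$. By (\ref{e62}), for
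large $t$,
\[
G'\le-cG+C\kappa\gamma H,\qquad
\Theta'\le-c\Theta+C\Theta^2+C\kappa\gamma .
\]
Here $\kappa\gamma$ is integrable, by (\ref{e42}), (\ref{e44}) and
Lemma \ref{l42}.

If $\liminf\Theta>0$, the first inequality forces $G$, and hence $H$,
to decay exponentially. Then $N$ is integrable, and Lemma \ref{l42}
contradicts $\beta\to0$. So $\Theta$ is small at arbitrarily late
times. By the second inequality it then stays small, and eventually
$\Theta'\le-c\Theta+C\kappa\gamma$. Thus $\Theta$ is integrable.

By Lemma \ref{l42}, $(\log\gamma)'\to0$. So
$(\Theta/\gamma)'\le-c\,\Theta/\gamma+C\kappa$ almost everywhere for
large $t$, and $\Theta/\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By (\ref{e60}) and (\ref{e62}),
\begin{equation}\label{e63}
-\frac{d}{dt}\log\sqrt H=\frac Z{2H}=\gamma+O(\gamma N+\Theta).
\end{equation}
The error term is integrable and is $o(\gamma)$.

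By (\ref{e62}) and Lemma \ref{l63}, $\|f_1\|=o(y)$. So (\ref{e61})
gives $|\dot s|=(c_1+o(1))\sqrt H$ for some $c_1>0$. Since
$s\to\infty$, the sign of $\dot s$ is eventually positive. By Lemmas
\ref{l61} and \ref{l62} and Proposition \ref{p21},
$\gamma=(c_0+o(1))e^{-s}$. Now (\ref{e63}) becomes
\[
-\frac{d}{dt}\sqrt H=\Big(\frac{c_0}{c_1}+o(1)\Big)e^{-s}\dot s .
\]
Integrating from $t$ to $\infty$ gives
$\sqrt H=(c_0/c_1+o(1))e^{-s}$. Therefore $(e^s)'\to c_0$, and
\[
t\gamma\to1,\qquad t\sqrt H\to1/c_1 .
\]
Integrating (\ref{e63}) then gives
$\int_0^t\gamma=\log t+O(1)$. Finally, (\ref{strict}) holds with
$\delta=Z/y^2=\gamma+O(\Theta)$, and $\Theta$ is integrable.
\end{proof}

\section{Further remarks}

\begin{remark}
Convergence can be detected at a single time. By (\ref{e41}) and
(\ref{e44}), a flow on a manifold without solitons satisfies
$\beta\le Cy$ at all times, where $C$ depends only on the constants in
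Perelman's estimates and in the Sobolev inequality. So if $\beta>Cy$
at one time, the flow converges modulo automorphisms. For a related
statement with vanishing Futaki invariant, see \cite{Z2}.
\end{remark}

\begin{remark}
The proof of Proposition \ref{p21} applies to every eigenvalue larger
than $1$. It shows that a $C^0$ bound on the potential, modulo
automorphisms, already gives a uniform gap on functions. In
\cite{GPS1} such a gap is obtained from higher order estimates for the
Monge-Amp\`ere equation.
\end{remark}

\begin{remark}
The estimates of Theorem \ref{t1} involve the integral of the gap. We
have not proved the pointwise bound $\limsup t(\lambda(t)-1)\le1$ on
manifolds without solitons, and we do not know whether it always
holds. The pointwise information obtained here is (\ref{main1}) and
$\lambda-1\le C\sqrt H$. If the Ding functional is bounded below, then
$H$ is integrable in time \cite{Do2} as well as decreasing, and this
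gives $\lambda(t)-1=o(t^{-1/2})$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be1} B. Berndtsson, \emph{Probability measures related to
geodesics in the space of K\"ahler metrics}, arXiv:0907.1806.

\bibitem{Be2} B. Berndtsson, \emph{A Brunn-Minkowski type inequality
for Fano manifolds and some uniqueness theorems in K\"ahler geometry},
Invent. Math. 200 (2015), 149--200.

\bibitem{Ca} H.-D. Cao, \emph{Deformation of K\"ahler metrics to
K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent.
Math. 81 (1985), 359--372.

\bibitem{Ch} X.X. Chen, \emph{The space of K\"ahler metrics}, J.
Differential Geom. 56 (2000), 189--234.

\bibitem{CSW} X.X. Chen, S. Sun and B. Wang, \emph{K\"ahler-Ricci flow,
K\"ahler-Einstein metric, and K-stability}, Geom. Topol. 22 (2018),
3145--3173.

\bibitem{ChWa} X.X. Chen and B. Wang, \emph{Space of Ricci flows (II),
Part B: weak compactness of the flows}, J. Differential Geom. 116
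(2020), 1--123.

\bibitem{DeSz} R. Dervan and G. Sz\'ekelyhidi, \emph{The K\"ahler-Ricci
flow and optimal degenerations}, J. Differential Geom. 116 (2020),
187--203.

\bibitem{Do1} S.K. Donaldson, \emph{K\"ahler geometry on toric
manifolds, and some other manifolds with large symmetry},
arXiv:0803.0985.

\bibitem{Do2} S.K. Donaldson, \emph{The Ding functional, Berndtsson
convexity and moment maps}, arXiv:1503.05173.

\bibitem{Fu} A. Futaki, \emph{K\"ahler-Einstein metrics and integral
invariants}, Lecture Notes in Math. 1314, Springer, 1988.

\bibitem{GPS1} B. Guo, D.H. Phong and J. Sturm,
\emph{K\"ahler-Einstein metrics and eigenvalue gaps}, arXiv:2001.05794.

\bibitem{GPS2} B. Guo, D.H. Phong and J. Sturm, \emph{On the
K\"ahler-Ricci flow on Fano manifolds}, arXiv:2001.06329.

\bibitem{He} W. He, \emph{K\"ahler-Ricci soliton and $H$-functional},
arXiv:1208.1020.

\bibitem{Hi} T. Hisamoto, \emph{Geometric flow, multiplier ideal sheaves
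and optimal destabilizer for a Fano manifold}, arXiv:1901.08480.

\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators},
Springer, 1966.

\bibitem{La} S.T. Lam, \emph{Complete asymptotics of the K\"ahler-Ricci
flow on K-semistable Fano manifolds}, arXiv:2612.13494.

\bibitem{Le} L. Lempert, \emph{The principle of least action in the
space of K\"ahler potentials}, arXiv:2009.09949.

\bibitem{MuSz} O. Munteanu and G. Sz\'ekelyhidi, \emph{On convergence of
the K\"ahler-Ricci flow}, arXiv:0904.3505.

\bibitem{PSSW1} D.H. Phong, J. Song, J. Sturm and B. Weinkove, \emph{The
K\"ahler-Ricci flow and the $\bar\partial$ operator on vector fields},
J. Differential Geom. 81 (2009), 631--647.

\bibitem{PSSW2} D.H. Phong, J. Song, J. Sturm and B. Weinkove, \emph{The
modified K\"ahler-Ricci flow and solitons}, arXiv:0809.0941.

\bibitem{PhSt} D.H. Phong and J. Sturm, \emph{On stability and the
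convergence of the K\"ahler-Ricci flow}, J. Differential Geom. 72
(2006), 149--168.

\bibitem{RST} Y. Rollin, S.R. Simanca and C. Tipler, \emph{Deformation of
extremal metrics, complex manifolds and the relative Futaki invariant},
arXiv:1107.0456.

\bibitem{SeTi} N. Sesum and G. Tian, \emph{Bounding scalar curvature and
diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst.
Math. Jussieu 7 (2008), 575--587.

\bibitem{SzTo} G. Sz\'ekelyhidi and V. Tosatti, \emph{Regularity of weak
solutions of a complex Monge-Amp\`ere equation}, Anal. PDE 4 (2011),
369--378.

\bibitem{Ti} G. Tian, \emph{K\"ahler-Einstein metrics with positive
scalar curvature}, Invent. Math. 130 (1997), 1--37.

\bibitem{TZZZ} G. Tian, S. Zhang, Z.L. Zhang and X.H. Zhu,
\emph{Perelman's entropy and K\"ahler-Ricci flow on a Fano manifold},
Trans. Amer. Math. Soc. 365 (2013), 6669--6695.

\bibitem{TiZh1} G. Tian and X.H. Zhu, \emph{A new holomorphic invariant
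and uniqueness of K\"ahler-Ricci solitons}, Comment. Math. Helv. 77
(2002), 297--325.

\bibitem{TiZh2} G. Tian and X.H. Zhu, \emph{Convergence of
K\"ahler-Ricci flow}, J. Amer. Math. Soc. 20 (2007), 675--699.

\bibitem{Ye} R. Ye, \emph{The logarithmic Sobolev and Sobolev
inequalities along the Ricci flow}, Commun. Math. Stat. 3 (2015), 1--36.

\bibitem{ZhQ} Q.S. Zhang, \emph{A uniform Sobolev inequality under Ricci
flow}, Int. Math. Res. Not. (2007), rnm056.

\bibitem{Z1} Z.L. Zhang, \emph{K\"ahler Ricci flow on Fano manifolds with
vanished Futaki invariants}, arXiv:1010.5959.

\bibitem{Z2} Z.L. Zhang, \emph{K\"ahler Ricci flow with vanished Futaki
invariant}, arXiv:1011.4799.

\end{thebibliography}

\end{document}
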